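\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the change of variable formulas\\ for non-anticipative functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the pathwise change of variable formula of Cont and Fourni\'e for non-anticipative functionals of a cadlag path with finite quadratic variation. One telescoping identity separates the jumps from the rest of the path. The second-order sum is then handled by continuous induction in time, and the jump sum by weak convergence in $\ell^2$. No hypothesis is added, and the Lipschitz condition in time is relaxed to a H\"older condition of order $1/2$. The argument also replaces a convergence lemma of the original proof, which is false as stated.
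\end{abstract}

\tableofcontents
\bigskip

F\"ollmer \cite{F} discovered that the It\^o formula is a statement about individual paths. If a cadlag function $x$ has finite quadratic variation along a sequence of subdivisions, then for $f\in C^2(\R^d)$ the sums
\[
\sum_i \nabla f(x(t^n_i))\cdot\big(x(t^n_{i+1})-x(t^n_i)\big)
\]
converge, and the It\^o formula holds with their limit in place of the stochastic integral. Using the derivatives introduced by Dupire \cite{D}, Cont and Fourni\'e extended this result to functionals of the whole past of $x$, first for continuous paths \cite[Theorem 3]{CF} and then for cadlag paths \cite[Theorem 4]{CF}. From the second theorem they deduced functional It\^o formulas for semimartingales and Dirichlet processes.

The proof in \cite{CF} has two laborious parts. One is the convergence of the second-order sums when the Hessian is only left-continuous, which rests on two measure-theoretic lemmas \cite[Lemmas 11 and 12]{CF}. The other is the treatment of jumps. Intervals containing a large jump are set aside. On the remaining ones, two Taylor expansions are merged and the quadratic variation measures are corrected, with errors that vanish only in a second limit.

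Later proofs for continuous paths quote the convergence of the second-order sums: Schied and Voloshchenko \cite{SV} from \cite[Lemma 12]{CF}, and Cont and Perkowski \cite{CP} from \cite{BCC}. Chiu and Cont \cite{CC} allow jumps and drop the requirement that the subdivisions exhaust them. They use a topology which is not comparable with the uniform one, and their limit theorem for quadratic sums is again derived from \cite[Lemma 12]{CF}. The short proof of Levental, Schroder and Sinha \cite{LSS} is probabilistic and concerns semimartingales.

We prove both theorems of \cite{CF} from first principles (Theorems \ref{thm:cont} and \ref{thm:cadlag}). We keep the step approximation of \cite{CF} and its decomposition into horizontal and vertical moves. We also keep F\"ollmer's way of concluding: the Riemann sums converge because all the other terms do. The two laborious parts are replaced as follows.
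\begin{itemize}
\item On a short interval to the left of any given time, the Hessians are nearly constant, and for a constant Hessian the convergence is the definition of quadratic variation. Continuous induction from $T$ down to $0$ makes this local statement global (Lemma \ref{lem:quad}). The Taylor remainder needs no separate estimate.
\item The jumps are kept out of the quadratic sum. Their total contribution is the inner product of a bounded sequence in $\ell^2$ with the fixed vector $(|\Delta x(t)|)_t$, so the limit can be taken one jump at a time (Lemma \ref{lem:jumps}). This one observation identifies the continuous part of the quadratic variation, the jump series, and the absolute convergence of that series.
\end{itemize}
The tools are classical. Continuous induction is the device behind the mean value inequality; see \cite{Cl} for a survey. Lemma \ref{lem:quad} is a one-sided variant of the convergence theorems for integrals with varying measures \cite{S}. Termwise limits of jump sums occur in other proofs of It\^o-type formulas by approximation, for instance \cite[Section 4]{L}. A replacement for \cite[Lemma 12]{CF} is in any case needed, since that lemma fails as stated (Remark \ref{rem:counter}).

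\medskip
\noindent{\bf Notation}\\
We write $x(t)$ for the value of a cadlag path and $x_t$ for its restriction to $[0,t]$. The path $x_{t-}$ is $x_t$ with its terminal value replaced by $x(t-)$. We set $\Delta x(t)=x(t)-x(t-)$ and $x(0-)=x(0)$. Vectors and matrices carry the Euclidean norm $|\cdot|$, with $\langle M,N\rangle=\tr({}^tM N)$ and $a^{\otimes2}=a\,{}^ta$. The notation $s\uparrow t$ means $s\to t$ with $s<t$.

\section{Functionals on spaces of cadlag paths}

Fix $T>0$, an open set $U\subset\R^d$ and a Borel set $S\subset\R^m$. Let $\Upsilon_t$ be the set of pairs $w=(x,v)$ of cadlag paths on $[0,t]$ whose values and left limits lie in $U\times S$, and put $\|w\|=\sup|x|+\sup|v|$. The definitions in this section and the next are those of \cite{CF}, apart from the exponent in Definition \ref{def:reg}(iv).

\begin{definition}[Non-anticipative functional]
A \emph{non-anticipative functional} is a family $F$ of maps $F_t:\Upsilon_t\to\R$, $t\in[0,T]$. It is \emph{predictable in the second variable} if $F_t(x_t,v_t)=F_t(x_t,v_{t-})$ for all $t$, $x$ and $v$.
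\end{definition}

For $t>0$, predictability says that $F_t$ ignores the terminal value of $v$. We use the same terms for vector and matrix valued functionals. Since a path determines its interval of definition, we often write $F(w)$ for $F_t(w)$.

\subsection{Perturbations of a path}

Let $w=(x,v)\in\Upsilon_t$. Its \emph{horizontal extension} $w_{t,h}\in\Upsilon_{t+h}$ continues $w$ with the constant value $w(t)$. Its \emph{vertical perturbation} is $w^e=(x^e,v)$, where $x^e=x+e1_{\{t\}}$ and $x(t)+e\in U$. The distance from $w$ to $w'\in\Upsilon_{t+h}$ is
\[
d_\infty(w,w')=\|w_{t,h}-w'\|+h .
\]

\subsection{Regularity of functionals}

\begin{definition}[Regularity]\label{def:reg}
A non-anticipative functional $G$ is
\begin{enumerate}
\item[(i)] \emph{continuous at fixed times} if each $G_t$ is continuous for $\|\cdot\|$;
\item[(ii)] \emph{left-continuous} if, for each $t$ and $w\in\Upsilon_t$, we have $G(w')\to G(w)$ as $d_\infty(w',w)\to0$ with $w'\in\bigcup_{s\le t}\Upsilon_s$;
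\item[(iii)] \emph{locally bounded} if for each $\omega\in\Upsilon_T$ there are $C,\eta>0$ such that $|G(w)|\le C$ for all $t$ and all $w\in\Upsilon_t$ with $\|w-\omega_t\|<\eta$;
\item[(iv)] \emph{horizontally locally $\frac12$-H\"older} if for each $\omega\in\Upsilon_T$ there are $C,\eta>0$ such that $|G(w_{t,h})-G(w)|\le C\sqrt h$ for all $t<t+h\le T$ and all $w\in\Upsilon_t$ with $\|w-\omega_t\|<\eta$.
\end{enumerate}
\end{definition}

The horizontal local Lipschitz property of \cite{CF} is (iv) with $h$ in place of $\sqrt h$, and it implies (iv).

Let $\omega\in\Upsilon_T$, $s<t$ and $w\in\Upsilon_s$. Then $d_\infty(w,\omega_{t-})\le\|w-\omega_s\|+d_\infty(\omega_s,\omega_{t-})$. The last term tends to $0$ as $s\uparrow t$, because $\omega(t-)$ exists. For left-continuous $G$ we therefore have the joint limit
\begin{equation}\label{eq:left}
G(w)\to G(\omega_{t-})\qquad\text{as } s\uparrow t \text{ and } \|w-\omega_s\|\to0,\quad w\in\Upsilon_s .
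\end{equation}

\section{Horizontal and vertical derivatives}

\begin{definition}[Pathwise derivatives]
For $w\in\Upsilon_t$, the \emph{horizontal derivative} $\D F(w)$ is the right derivative of $h\mapsto F(w_{t,h})$ at $0$; it is considered only for $t<T$. The \emph{vertical derivative} $\nabla_xF(w)$ is the gradient of $e\mapsto F(w^e)$ at $0$, and $\nabla_x^2F=\nabla_x(\nabla_xF)$. We write $F\in\mathbb{C}^{1,2}$ if these three derivatives exist everywhere and they and $F$ are continuous at fixed times.\footnote{Vertical differentiability at $t=T$ can be dispensed with. If $\nabla_xF_T$ and $\nabla_x^2F_T$ are merely left-continuous extensions and $\Delta x(T)\ne0$, take $\eta\le|\Delta x(T)|$ in the proof of Theorem \ref{thm:cadlag}.}
\end{definition}

Let $F\in\mathbb{C}^{1,2}$. Since $(w^e)^{e'}=w^{e+e'}$, the function $e\mapsto F(w^e)$ is $C^2$ on its domain, with gradient $\nabla_xF(w^e)$ and Hessian $\nabla_x^2F(w^e)$. Taylor's formula thus applies to vertical moves along segments in $U$. If $F$ ignores the terminal value of $v$, so do its vertical derivatives.

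For horizontal moves, suppose that $F$ is left-continuous and that $\D F(w_{t,u})$ is bounded for $0\le u<h$. The function $u\mapsto F(w_{t,u})$ is then continuous on $[0,h]$ and has a bounded right derivative. By the mean value inequality \cite[Ch.~I, \S2]{B}, such a function is Lipschitz. Hence
\begin{equation}\label{eq:ftc}
F(w_{t,h})-F(w)=\int_0^h\D F(w_{t,u})\,du .
\end{equation}

\section{Change of variable formula along a continuous path}

Fix subdivisions $\pi_n=\{0=t^n_0<\dots<t^n_{k(n)}=T\}$ with mesh tending to $0$. Repeated points would contribute nothing to the sums below. We usually omit the superscript $n$, and $\sum_i$ runs over $0\le i<k(n)$.

\begin{definition}[Quadratic variation]
A cadlag path $x$ has \emph{finite quadratic variation along $(\pi_n)$} if $\sum_t|\Delta x(t)|^2<\infty$ and there is a continuous matrix valued function $[x]^c$ of finite variation, null at $0$, such that for all $\varphi\in C([0,T])$
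\begin{equation}\label{eq:qv}
\sum_i\varphi(t_i)\big(x(t_{i+1})-x(t_i)\big)^{\otimes2}\to\int_0^T\varphi\,d[x]^c+\sum_{0<t\le T}\varphi(t)\,\Delta x(t)^{\otimes2}.
\end{equation}
For continuous $x$ we write $[x]=[x]^c$.
\end{definition}

By polarization, this is the definition given in \cite{F,CF} in terms of the scalar paths $x_j$ and $x_j+x_k$. As in \cite{CF}, we consider paths $\omega=(x,v)\in\Upsilon_T$ such that
\begin{equation}\label{eq:exh}
\sup_{t\in[0,T]\setminus\pi_n}\big(|\Delta x(t)|+|\Delta v(t)|\big)\to0,
\end{equation}
and their step approximations $\omega^n=(x^n,v^n)$, given by
\[
\omega^n=\big(x(t_{i+1}-),\,v(t_i)\big)\ \text{ on }[t_i,t_{i+1}),\qquad \omega^n(T)=\omega(T).
\]
We read $\omega^n(0-)$ as $\omega(0)$. This affects only the first term of the Riemann sums, which tends to $0$.

\begin{theorem}[Continuous paths; {\cite[Theorem 3]{CF}}]\label{thm:cont}
Let $(x,v)\in\Upsilon_T$ satisfy \eqref{eq:exh}, with $x$ continuous and of finite quadratic variation along $(\pi_n)$. Let $F\in\mathbb{C}^{1,2}$ and assume that
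\begin{enumerate}
\item $F$ is predictable in the second variable;
\item $\D F$ and $\nabla_x^2F$ are locally bounded;
\item $F$, $\nabla_xF$ and $\nabla_x^2F$ are left-continuous.
\end{enumerate}
Then the limit
\[
\int_0^T\nabla_xF_t(x_t,v_t)\cdot d^\pi x:=\lim_n\sum_i\nabla_xF_{t_i}(x^n_{t_i-},v^n_{t_i-})\cdot\big(x(t_{i+1})-x(t_i)\big)
\]
exists, and
\begin{align*}
F_T(x_T,v_T)-F_0(x_0,v_0)={}&\int_0^T\D F_t(x_t,v_t)\,dt+\frac12\int_0^T\big\langle\nabla_x^2F_t(x_t,v_t),d[x](t)\big\rangle\\
&+\int_0^T\nabla_xF_t(x_t,v_t)\cdot d^\pi x .
\end{align*}
\end{theorem}

The identity and the proposition that follow allow $x$ to have jumps, so that they also serve in Section \ref{sec:cadlag}. Put
\[
h_i=t_{i+1}-t_i,\qquad a_i=x(t_{i+1}-)-x(t_i),\qquad b_i=\Delta x(t_{i+1}).
\]
Let $y_i\in\Upsilon_{t_i}$ equal $\omega^n$ on $[0,t_i)$ and $\omega(t_i)$ at $t_i$, and let $z_i=\omega^n_{t_{i+1}-}$. Three moves lead from $y_i$ to $y_{i+1}$:
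\[
y_i\ \xrightarrow{\ \text{vertical, }a_i\ }\ y_i^{a_i}=\omega^n_{t_i}\ \xrightarrow{\ \text{horizontal, }h_i\ }\ z_i\ \xrightarrow{\ \text{vertical, }b_i\ }\ y_{i+1}.
\]
The last move also resets the terminal value of $v$, which $F$ ignores. Since $y_0=\omega_0$ and $y_{k(n)}=\omega^n$, telescoping gives
\begin{equation}\label{eq:tele}
F(\omega^n)-F(\omega_0)=\sum_i\nabla_xF(y_i)\cdot\big(x(t_{i+1})-x(t_i)\big)+\sum_iR_i+\sum_iJ_i,
\end{equation}
where
\[
R_i=F(z_i)-F(y_i)-\nabla_xF(y_i)\cdot a_i,\qquad J_i=F(y_{i+1})-F(z_i)-\nabla_xF(y_i)\cdot b_i .
\]
By predictability, the first sum in \eqref{eq:tele} is the Riemann sum of Theorem \ref{thm:cont}, and also that of Theorem \ref{thm:cadlag} below. Lemma \ref{lem:osc} gives
\begin{equation}\label{eq:unif}
\eps_n:=\|\omega^n-\omega\|+\max_i|a_i|\to0 .
\end{equation}
In particular $F(\omega^n)\to F(\omega)$, so only the limits of $\sum_iR_i$ and $\sum_iJ_i$ remain to be found.

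\begin{proposition}[Contribution of the continuous part]\label{prop:R}
Let $\omega=(x,v)\in\Upsilon_T$ satisfy \eqref{eq:exh}, with $x$ of finite quadratic variation, and let $F$ be as in Theorem \ref{thm:cont}. Suppose that
\begin{equation}\label{eq:qc}
\sum_i\varphi(t_i)\,a_i^{\otimes2}\to\int_0^T\varphi\,d[x]^c\qquad\text{for all }\varphi\in C([0,T]).
\end{equation}
Then
\[
\sum_iR_i\to\int_0^T\D F(\omega_{t-})\,dt+\frac12\int_0^T\big\langle\nabla_x^2F(\omega_{t-}),d[x]^c(t)\big\rangle .
\]
\end{proposition}

\begin{proof}
Choose $C$ and $\eta$ as in Definition \ref{def:reg}(iii), for both $\D F$ and $\nabla_x^2F$. The closure of $x([0,T])$ is a compact subset of $U$, so we may also assume that its $\eta$-neighbourhood lies in $U$. Take $n$ so large that $\eps_n<\eta/2$. For $0\le\theta\le1$, the path $y_i^{\theta a_i}$ is within $\eps_n$ of $\omega_{t_i}$. Applying \eqref{eq:ftc} to the horizontal move and the Taylor--Lagrange formula to the first vertical move, we get
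\[
R_i=\int_{t_i}^{t_{i+1}}\D F(\omega^n_t)\,dt+\frac12\big\langle H_i,a_i^{\otimes2}\big\rangle,\qquad H_i=\nabla_x^2F\big(y_i^{\theta_ia_i}\big),
\]
for some $\theta_i\in[0,1]$.

The integrand is bounded by $C$ and tends to $\D F(\omega_t)$, by continuity at fixed times. Also $\omega_t=\omega_{t-}$ for all but countably many $t$. Dominated convergence gives the first term of the limit.

The matrices $H_i$ are bounded by $C$. By \eqref{eq:left}, $H_i\to\nabla_x^2F(\omega_{t-})$ as $n\to\infty$ and $t_i\uparrow t$ jointly. Lemma \ref{lem:quad} gives the second term.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Here $b_i=0$, so $J_i=0$ and \eqref{eq:qc} is just \eqref{eq:qv}. By Proposition \ref{prop:R}, all terms of \eqref{eq:tele} other than the Riemann sum converge, and hence so does that sum. In the limit we may replace $\omega_{t-}$ by $\omega_t$, since $dt$ and $d[x]$ have no atoms.
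\end{proof}

\section{Change of variable formula along a cadlag path}\label{sec:cadlag}

\begin{theorem}[Cadlag paths; {\cite[Theorem 4]{CF}}]\label{thm:cadlag}
Let $(x,v)\in\Upsilon_T$ satisfy \eqref{eq:exh}, with $x$ of finite quadratic variation along $(\pi_n)$. Let $F\in\mathbb{C}^{1,2}$ satisfy assumptions 1--3 of Theorem \ref{thm:cont}, and assume that
\begin{enumerate}
\item[4.] $\nabla_xF$ is horizontally locally $\frac12$-H\"older.
\end{enumerate}
Then the limit
\[
\int_{(0,T]}\nabla_xF_t(x_{t-},v_{t-})\cdot d^\pi x:=\lim_n\sum_i\nabla_xF_{t_i}\big((x^n_{t_i-})^{\Delta x(t_i)},v^n_{t_i-}\big)\cdot\big(x(t_{i+1})-x(t_i)\big)
\]
exists, and
\begin{align*}
F_T(x_T,v_T)&-F_0(x_0,v_0)\\
={}&\int_0^T\D F_t(x_{t-},v_{t-})\,dt+\frac12\int_0^T\big\langle\nabla_x^2F_t(x_{t-},v_{t-}),d[x]^c(t)\big\rangle\\
&+\int_{(0,T]}\nabla_xF_t(x_{t-},v_{t-})\cdot d^\pi x\\
&+\sum_{0<t\le T}\big[F_t(x_t,v_t)-F_t(x_{t-},v_{t-})-\nabla_xF_t(x_{t-},v_{t-})\cdot\Delta x(t)\big].
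\end{align*}
The series converges absolutely.
\end{theorem}

\begin{remark}
In \cite{CF}, assumption 4 is the stronger Lipschitz property. It enters the proof only through the second line of \eqref{eq:three}.
\end{remark}

\begin{proof}
We apply Lemma \ref{lem:jumps} twice.

\emph{The quadratic variation.} For $\varphi\in C([0,T])$ put $K_i=\varphi(t_i)\big((a_i+b_i)^{\otimes2}-a_i^{\otimes2}\big)$. Then $|K_i|\le\sup|\varphi|\,|b_i|\,(2|a_i|+|b_i|)$. If $t_{i+1}=t$ is a fixed jump time of $x$, then $K_i\to\varphi(t)\Delta x(t)^{\otimes2}$ by \eqref{eq:unif}. So Lemma \ref{lem:jumps} gives $\sum_iK_i\to\sum_t\varphi(t)\Delta x(t)^{\otimes2}$. Subtracting this from \eqref{eq:qv} proves \eqref{eq:qc}, and Proposition \ref{prop:R} applies.

\emph{The jump series.} If $t_{i+1}=t$ is a fixed jump time of $x$, then $y_{i+1}\to\omega_t$ and $z_i\to\omega_{t-}$ uniformly. Using \eqref{eq:left} for $\nabla_xF(y_i)$, we find
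\[
J_i\to J(t):=F(\omega_t)-F(\omega_{t-})-\nabla_xF(\omega_{t-})\cdot\Delta x(t).
\]
Take $C$, $\eta$ and $n$ as in the proof of Proposition \ref{prop:R}, with $C$ and $\eta$ also valid for assumption 4. If $|b_i|<\eta/2$, then
\begin{equation}\label{eq:three}
\begin{aligned}
|F(y_{i+1})-F(z_i)-\nabla_xF(z_i)\cdot b_i|&\le C|b_i|^2,\\
|\nabla_xF(z_i)-\nabla_xF(y_i^{a_i})|&\le C\sqrt{h_i},\\
|\nabla_xF(y_i^{a_i})-\nabla_xF(y_i)|&\le C|a_i|.
\end{aligned}
\end{equation}
The first line is Taylor's formula along the paths $y_{i+1}^{-\theta b_i}$, $0\le\theta\le1$. These lie within $\eta$ of $\omega_{t_{i+1}}$, and the one with $\theta=1$ equals $z_i$ up to the terminal value of $v$. The second line is assumption 4. The third is the mean value inequality along the paths $y_i^{\theta a_i}$. Together they give
\[
|J_i|\le C|b_i|\big(|a_i|+|b_i|+\sqrt{h_i}\big).
\]
By Lemma \ref{lem:jumps}, $\sum_iJ_i$ tends to the absolutely convergent sum of $J(t)$ over the jump times of $x$. At all other times $J(t)=0$, by predictability.

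Thus all terms of \eqref{eq:tele} other than the Riemann sum converge. That sum therefore converges too, and the limit of \eqref{eq:tele} is the stated formula.
\end{proof}

\appendix

\section{Two lemmas on cadlag paths}

The first lemma is standard; compare \cite[Appendix A]{CF}.

\begin{lemma}[Oscillation]\label{lem:osc}
Under \eqref{eq:exh}, the largest oscillation of $\omega$ on the intervals $[t_i,t_{i+1})$ tends to $0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eps>0$ and, along a subsequence, points $r_n<s_n$ in a common interval $[t_i,t_{i+1})$ which converge to some $t$ and satisfy $|\omega(s_n)-\omega(r_n)|\ge\eps$. Since $\omega$ is cadlag, neither $s_n<t$ nor $r_n\ge t$ can hold infinitely often. So $r_n<t\le s_n$ for large $n$. Then $t\notin\pi_n$ and $|\Delta\omega(t)|\ge\eps$, contradicting \eqref{eq:exh}.
\end{proof}

\begin{lemma}[Sums over jumps]\label{lem:jumps}
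Let $x$ have finite quadratic variation along $(\pi_n)$, assume \eqref{eq:exh}, and let $\mathcal J$ be the set of jump times of $x$. Let $K_i=K_i^n$ be numbers or matrices such that
\begin{enumerate}
\item[(a)] for each $t\in\mathcal J$, the term $K_i$ with $t_{i+1}=t$ (which exists for large $n$, by \eqref{eq:exh}) has a limit $K(t)$;
\item[(b)] for some $C,\delta>0$ and all large $n$, we have $|K_i|\le C|b_i|\,(|a_i|+|b_i|+\sqrt{h_i})$ whenever $|b_i|<\delta$.
\end{enumerate}
Then $\sum_{t\in\mathcal J}|K(t)|<\infty$ and $\sum_iK_i\to\sum_{t\in\mathcal J}K(t)$.
\end{lemma}

\begin{proof}
We may treat each matrix entry separately. Define $u_n$ on $\mathcal J$ by $u_n(t_{i+1})=K_i/|b_i|$ when $b_i\ne0$, and $u_n=0$ off $\pi_n$. By (b), $K_i=0$ when $b_i=0$, so
\[
\sum_iK_i=\sum_{t\in\mathcal J}u_n(t)\,|\Delta x(t)| .
\]
By (a), $u_n(t)\to K(t)/|\Delta x(t)|$ for each $t$.

The sequence $(u_n)$ is bounded in $\ell^2(\mathcal J)$. Indeed, the finitely many coordinates with $|\Delta x(t)|\ge\delta$ converge. The others are controlled by (b), because $\sum_ih_i=T$, $\sum_i|b_i|^2\le\sum_t|\Delta x(t)|^2$, and $\sum_i|a_i+b_i|^2$ is bounded by \eqref{eq:qv}.

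A bounded sequence in $\ell^2$ which converges in each coordinate has its limit in $\ell^2$, by Fatou's lemma. It converges weakly, since finitely supported vectors are dense. Pairing with $(|\Delta x(t)|)_{t\in\mathcal J}\in\ell^2$ proves both claims.
\end{proof}

\section{Convergence of weighted quadratic sums}

\begin{lemma}[Weighted quadratic sums]\label{lem:quad}
Let $a_i=a_i^n\in\R^d$, and let $A$ be a continuous matrix valued function of finite variation such that $\sum_i\varphi(t_i)a_i^{\otimes2}\to\int_0^T\varphi\,dA$ for all $\varphi\in C([0,T])$. Let $H_i=H_i^n$ be matrices with $|H_i|\le C$, and let $H$ be a matrix valued function on $(0,T]$. Suppose that for each $t\in(0,T]$ and $\eps>0$ there is $s\in[0,t)$ such that, for all large $n$,
\begin{equation}\label{eq:local}
|H_i-H(t)|\le\eps\qquad\text{whenever }s\le t_i<t .
\end{equation}
Then $H$ is bounded and left-continuous, and $\sum_i\langle H_i,a_i^{\otimes2}\rangle\to\int_0^T\langle H,dA\rangle$.
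\end{lemma}

\begin{proof}
For $e\in\R^d$, the positive measures $\sum_i(e\cdot a_i)^2\delta_{t_i}$ converge weakly to a measure without atoms, so the masses they give to any interval converge. By polarization,
\begin{equation}\label{eq:int}
\sum_{s\le t_i<t}a_i^{\otimes2}\to A(t)-A(s)\qquad(0\le s\le t\le T).
\end{equation}
In particular the increments of $A$ are positive semidefinite, so their norms are bounded by the increments of $\alpha=\tr A$.

Suppose that for some matrix $M$, some $c\ge0$ and all large $n$,
\begin{equation}\label{eq:near}
|H_i-M|\le c\qquad\text{whenever }s\le t_i<t .
\end{equation}
Then $|H-M|\le c$ on $(s,t]$, because $H(u)$ is the limit of the $H_i$ attached to the last point $t_i<u$. This shows that $H$ is bounded and left-continuous. Now put
\[
\rho(s,t)=\limsup_n\Big|\sum_{s\le t_i<t}\langle H_i,a_i^{\otimes2}\rangle-\int_s^t\langle H,dA\rangle\Big| .
\]
Replacing $H_i$ and $H$ by $M$ and using \eqref{eq:int}, we see that \eqref{eq:near} implies
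\begin{equation}\label{eq:rho}
\rho(s,t)\le2c\,\big(\alpha(t)-\alpha(s)\big).
\end{equation}
Taking $M=0$ and $c=C$ gives $|\rho(s,T)-\rho(t,T)|\le\rho(s,t)\le2C(\alpha(t)-\alpha(s))$. Hence $\rho(\cdot,T)$ is continuous.

Fix $\eps>0$. The set of times $t$ such that
\[
\rho(t,T)\le2\eps\,\big(\alpha(T)-\alpha(t)\big)
\]
is closed and contains $T$. Let $t$ be its least element. If $t>0$, choose $s<t$ as in \eqref{eq:local}. Then \eqref{eq:rho}, with $M=H(t)$ and $c=\eps$, gives
\[
\rho(s,T)\le\rho(s,t)+\rho(t,T)\le2\eps\,\big(\alpha(T)-\alpha(s)\big),
\]
which contradicts minimality. So $t=0$, and since $\eps$ is arbitrary, $\rho(0,T)=0$.
\end{proof}

\begin{remark}[Pointwise convergence is not enough]\label{rem:counter}
Lemma 12 of \cite{CF} asserts that $\int f_n\,d\mu_n\to\int f\,d\mu$ whenever $\mu_n$ converges vaguely to an atomless measure $\mu$, and $f_n,f$ are uniformly bounded left-continuous functions with $f_n\to f$ pointwise. Here is a counterexample on $[0,1]$.

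Let $E_n$ be the union of the intervals $(p,q]$ such that $(p,q)$ is removed at step $n$ of the middle-thirds construction. Let $\mu_n$ be the uniform probability on $E_n$, and let $f_n=1_{E_n}$. The $f_n$ are left-continuous, and they tend to $0$ pointwise because the $E_n$ are disjoint. The $\mu_n$ converge weakly to the atomless Cantor measure, since both give mass $2^{1-n}$ to each interval left after step $n-1$. Yet $\int f_n\,d\mu_n=1$ for all $n$.

Theorems 3 and 4 of \cite{CF} remain true because left-continuity of the \emph{functional} $\nabla_x^2F$ supplies the stronger property \eqref{eq:local}.
\end{remark}

\end{document}
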